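\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathscr C}
\newcommand{\tC}{\widetilde{\mathscr C}}
\newcommand{\cD}{\mathscr D}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Circle patterns with arbitrary intersection angles]{Rigidity and
convergence of circle patterns with arbitrary intersection angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two embedded circle patterns which fill the complex plane are
similar as soon as their combinatorics and intersection angles agree. No bound on
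the angles is needed. If the angles have infinite sum along every infinite path,
it suffices that one of the patterns fills the plane. An example shows that this
does not suffice in general.

We also prove that discrete conformal maps between circle patterns which exhaust
two bounded simply connected domains subconverge to a Riemann map, together with
their first and second derivatives, if the radii in the first domain tend to $0$.
The kites need not be convex, and there are no bounds on angles or vertex degrees.
These results remove the additional hypotheses from two theorems of B\"ucking.
\end{abstract}

\maketitle

\section{Introduction}

A conformal map takes infinitesimal circles to infinitesimal circles and preserves
the angles between them. A pair of circle patterns with equal intersection angles
is therefore a natural discrete model of such a map. Two basic tests for this model
are whether the only discrete conformal self-maps of the plane are similarities,
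and whether discrete conformal maps approximate smooth ones. B\"ucking~\cite{Bu16}
proved both under non-degeneracy assumptions on the patterns. In this article we
show that these assumptions are unnecessary.

We use the setting of~\cite{Bu16}; see also~\cite{BS}. A \emph{b-quad-graph} $\cD$
is a locally finite, strongly regular cell decomposition of an oriented open or
closed disc into quadrilaterals, whose vertices are colored white and black so that
neighbors have different colors. In particular, interior vertices have degree at
least three. A \emph{labelling} $\alpha$ assigns a number in $(0,\pi)$ to each
face. An (embedded) \emph{circle pattern} $\cC$ for $\cD$ and $\alpha$ is an
orientation preserving embedding of $\cD$ into $\C$ in which every face is a kite,
symmetric about its white diagonal, whose angle at both black vertices is the label
of the face. Kites need not be convex. Each white vertex $v$ is then the center of
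a circle, of radius $r(v)$, through its black neighbors, and $\alpha$ gives the
exterior intersection angles of these circles. The union $S$ of the kites is the
\emph{carrier}. If $S=\C$, we say that $\cC$ \emph{fills the plane}; every bounded
set then meets only finitely many kites. Objects which belong to a second pattern
$\tC$ carry a tilde.

\medskip
We first consider rigidity. For infinite circle packings it was proved by Rodin and
Sullivan~\cite{RS} in the hexagonal case and by Schramm~\cite{S91} in general.
He~\cite{He} treated overlapping discs, including the patterns with
$\alpha\equiv\pi/2$. B\"ucking~\cite[Theorem~1.2]{Bu16} showed that two patterns
which fill the plane are similar if $\inf\alpha>0$. More recently, Ge, Yu and
Zhou~\cite{GYZ} obtained this conclusion when only one pattern is known to fill the
plane, assuming $\inf\alpha>0$, bounded degree and a uniform version of Rivin's
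inequalities. These proofs use vertex extremal length, and an example
in~\cite{GYZ} shows that for general angles it no longer detects whether a pattern
fills the plane. Nevertheless, rigidity holds.

\begin{theorem}[Rigidity in the plane]\label{thmRig}
Let $\cC$ and $\tC$ be circle patterns for the same b-quad-graph $\cD$ and the same
labelling $\alpha$, and let $\tC$ fill the plane. Assume that
\begin{enumerate}[\upshape(a)]
\item $\cC$ fills the plane, or
\item the labels have infinite sum along every infinite simple path of white
diagonals.
\end{enumerate}
Then $\tC$ is the image of $\cC$ under a Euclidean similarity.
\end{theorem}

Case~(a) is B\"ucking's theorem without any condition on the angles. Case~(b)
applies whenever $\inf\alpha>0$, so it contains the theorem of Ge, Yu and Zhou. In
the language of~\cite{Ri}, case~(a) concerns the hyperbolic convex hulls of the
sets $Z\cup\{\infty\}$, where $Z\subset\C$ is closed and discrete with bounded
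Voronoi cells. It says that among these infinite ideal polyhedra, each is
determined up to isometry by its combinatorics and dihedral angles. We prove
Theorem~\ref{thmRig} in Section~\ref{secRig}. One cannot omit both (a) and~(b), as
we show in Appendix~\ref{secEx}.

\begin{proposition}\label{propEx}
There are two circle patterns for the same b-quad-graph and the same labelling such
that exactly one of them fills the plane.
\end{proposition}

\medskip
Our second topic is convergence.

\begin{definition}
Let $\cC$ and $\tC$ be circle patterns for $\cD$ and $\alpha$. The white diagonal
cuts each kite into two triangles, the \emph{half-kites}. The \emph{discrete
conformal map} $f^\Diamond:S\to\widetilde S$ is the homeomorphism which takes each
vertex to its counterpart and is affine on half-kites. A M\"obius transformation
$M$ is \emph{osculating} at an interior white vertex $v$ if $M(z)=\tilde z$ for at
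least three black neighbors $z$ of $v$.
\end{definition}

Osculating transformations, compare~\cite{HS,Lam}, encode discrete first and second
derivatives. For circle packings, convergence to the Riemann map is due to Rodin
and Sullivan~\cite{RS}. He and Schramm~\cite{HS} extended it to arbitrary
combinatorics and to the first two derivatives. For circle patterns, convergence is
known for the square grid~\cite{S97}, for isoradial patterns with bounded
angles~\cite{Bu08}, and for patterns whose kites are convex and have uniformly
bounded ratios of diagonals~\cite[Theorem~1.4]{Bu16}. The last condition bounds
both the angles and the degrees. We obtain the analogue of the theorem of He and
Schramm for all circle patterns.

Sets $S_n\subset D$ \emph{exhaust} the domain $D$ if each compact subset of $D$
lies in $S_n$ for all large $n$. For carriers, this holds if they all meet a fixed
compact subset of $D$ and $\partial S_n$ tends uniformly to $\partial D$, which is
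the situation of~\cite{Bu16}.

\begin{theorem}[Convergence]\label{thmConv}
Let $D,\widetilde D\subset\C$ be bounded simply connected domains. For each $n$ let
$\cC_n$ and $\tC_n$ be circle patterns for the same finite b-quad-graph and the
same labelling, with discrete conformal map $f_n^\Diamond$. Assume that the
carriers exhaust $D$ and $\widetilde D$ respectively, that the largest radius
$\delta_n$ of $\cC_n$ tends to $0$, and that for some $p_0\in D$ the points
$f_n^\Diamond(p_0)$ stay in a compact subset of $\widetilde D$.

Then a subsequence of $(f_n^\Diamond)$ converges locally uniformly to a conformal
homeomorphism $f:D\to\widetilde D$. Along this subsequence, if $v_n$ are white
vertices whose centers in $\cC_n$ tend to $p\in D$ and $M_n$ is osculating at
$v_n$, then
\[
\frac{\tilde r_n(v_n)}{r_n(v_n)}\to|f'(p)|,\qquad M_n'(p)\to f'(p),\qquad
M_n''(p)\to f''(p).
\]
\end{theorem}

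The proof occupies Sections~\ref{secEst} and~\ref{secConv}. As in~\cite{S91,HS},
both theorems are proved by comparing $\tC$ with M\"obius images of $\cC$. The
fixed point index used there is replaced by a flow, given by the differences of the
kite angles at white vertices. Wherever the two patterns are not M\"obius
equivalent, this flow has a saddle for a suitable M\"obius image
(Section~\ref{secMax}), and planarity restricts such saddles. To obtain estimates
which do not depend on the angles, we first interpolate between neighboring circles
(Section~\ref{secProp}).

\section{Basic properties of circle patterns}\label{secProp}

We write $\B(p,R)$ for the open disc with center $p$ and radius $R$. Fix a circle
pattern $\cC$ and identify its black vertices with a set $Z\subset\C$. For $z\in Z$
the \emph{cell} $W(z)$ is the union of the half-kites at $z$. The function
\[
\rho:S\to[0,\infty),\qquad \rho(q)=|q-z|\quad\text{for }q\in W(z),
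\]
is well defined, and it is $1$-Lipschitz on every segment contained in $S$.

The white diagonals of $\cD$ form a plane graph. We turn it into a metric graph
$\Gamma$ by giving each edge $e$ the length $\alpha_e$, the label of its face. This
is the dual metric of~\cite{Ri}, and it depends only on $\cD$ and $\alpha$. All
derivatives and integrals on $\Gamma$ refer to this length. We denote by $L_e$ and
$H_e$ the Euclidean lengths of the white and the black diagonal of the kite of $e$.

Seen from either of its black vertices $z$, the white diagonal of this kite
subtends the angle $\alpha_e$. Parametrizing it by the visual angle gives an
embedding $c:\Gamma\to S$. For $x\in e$ we put
\[
r(x)=|c(x)-z|=\rho(c(x)),\qquad B(x)=\B(c(x),r(x)).
\]
At vertices these are the discs of the pattern, and on each edge $r$ is largest at
an endpoint. The \emph{radial projection} $S\setminus Z\to\Gamma$ sends the segment
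$(z,c(x)]$ to $x$. It stretches lengths by a factor of at most $1/\rho$.

Let $\xi$ be a direction of $\Gamma$ at $x$, pointing along an edge $e$, and let
$z_l,z_r$ be the black vertices of $e$ to its left and right. Define
$\beta(\xi)\in(0,\pi)$ as half the angular measure of the counterclockwise arc of
$\partial B(x)$ from $z_r$ to $z_l$. The interior of this arc lies in $B(y)$ for all
$y\in e$ ahead of $x$. Along a path, $\beta$ always refers to the forward direction.
The next lemma is elementary trigonometry in a half-kite, together with the fact
that kites do not overlap.

\begin{lemma}\label{lemBasic}
\begin{enumerate}[\upshape(1)]
\item Along an edge $e$ we have
\[
\beta'=1,\qquad 2r\sin\beta=H_e,\qquad(\log r)'=-\cot\beta,\qquad
|c'|=\frac r{\sin\beta}\le r+|r'|.
\]
\item The sum of $\beta(\xi)$ over all directions at $x$ is $\pi$, unless $x$ is a
boundary vertex, in which case it is at most $\pi$. In particular, along a simple
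path $\beta$ can only jump downwards.
\item The kite of $e$ has area $\int_er^2=H_eL_e/2$. If $z$ is an interior black
vertex, then $W(z)$ is a convex polygon.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lemArc}
If $\gamma$ is a simple path in $\Gamma$ of length at most $1$, then $c(\gamma)$ has
length at most $8\max_\gamma r$.
\end{lemma}
\begin{proof}
Let $m=\max_\gamma r$. Until $\beta\le\pi/2$ holds for the first time, $r$
increases. Afterwards $\beta\le\pi/2+1$, so $r'\le r\tan1<2m$. Hence the total
increase of $r$ is at most $3m$ and the total decrease is at most $4m$. Now use
$|c'|\le r+|r'|$.
\end{proof}

We call $x\in\Gamma$ \emph{inner} if the closed disc $\overline{B(x)}$ lies in $S$
and meets only cells of interior black vertices. For $p\in\C\cup\{\infty\}$ let
\[
T(p)=\{x\in\Gamma:p\in\overline{B(x)}\}.
\]

\begin{lemma}\label{lemT}
If $x$ is inner, then $B(x)\cap Z=\emptyset$. Any two inner points of $T(p)$ are
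joined by a path in $T(p)$.
\end{lemma}
\begin{proof}
The Lipschitz property gives $\rho>0$ on $B(x)$, which is the first claim. Let
$x,y\in T(p)$ be inner. Their closed discs intersect, so they cover the segment
$I=[c(x),c(y)]$. For every $z\in Z$ we have $|c(x)-p|\le r(x)\le|c(x)-z|$, and the
same for $y$. So $I$ lies in $P_z=\{q:|q-p|\le|q-z|\}$, which is a half-plane or
$\C$. If $I$ meets $W(z)$, then $\partial W(z)\cap P_z$ is connected by convexity,
and it is contained in $c(T(p))$. Replace each passage of $I$ through a cell $W(z)$
by an arc in this set.
\end{proof}

\section{Maximum principles and saddles}\label{secMax}

Let $\cC$ and $\tC$ be circle patterns for $\cD$ and $\alpha$. They share the graph
$\Gamma$, and we put $u=\tilde r/r$.

Let $M$ be a M\"obius transformation with pole $p$. For $x\notin T(p)$ the set
$M(B(x))$ is a Euclidean disc. Let $c_M(x)$ and $r_M(x)$ be its center and radius,
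and let $2\beta_M(\xi)$ be the angular measure of the image of the arc belonging
to~$\xi$. If $p\ne\infty$ and $M(\zeta)=b+a/(\zeta-p)$, then
\begin{equation}\label{eqrM}
r_M=\frac{|a|\,r}{|c-p|^2-r^2}.
\end{equation}
Comparing the turning of the tangent along an arc and along its image gives
\begin{equation}\label{eqarg}
2(\beta_M-\beta)=\arg M'(z_l)-\arg M'(z_r),
\end{equation}
with a branch of $\arg M'$ which is continuous on $\overline{B(x)}$. Hence
$\beta_M'=1$, and parts (1) and~(2) of Lemma~\ref{lemBasic} hold for
$c_M,r_M,\beta_M$ outside $T(p)$, with $|M(z_l)-M(z_r)|$ in place of $H_e$. Define
\[
h=\log(r_M/\tilde r),\qquad j(\xi)=\beta_M(\xi)-\tilde\beta(\xi).
\]
With $h=+\infty$ on $T(p)$, the function $h:\Gamma\to(-\infty,+\infty]$ is
continuous. Outside $T(p)$ the function $j$ is a \emph{flow}: it is locally constant
along edges, and $\sum_\xi j(\xi)=0$ at every point which is not a boundary vertex.
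Moreover,
\begin{equation}\label{eqh}
h'=\cot\tilde\beta-\cot(\tilde\beta+j)\quad\text{has the same sign as }j.
\end{equation}
A path is \emph{ascending} or \emph{descending} if $h$ strictly increases or
decreases along it. By the flow property, such a path can be continued as long as it
has not reached $T(p)$ or a boundary vertex. A descending path never reaches $T(p)$.

As the labels agree, for each $z\in Z$ there is an angle $\varphi(z)$ with
\[
\tilde c(x)-\tilde z=u(x)\,e^{i\varphi(z)}\,(c(x)-z)\qquad
\text{whenever }c(x)\in W(z).
\]
Since $\tilde\beta-\beta$ is a flow and $\cD$ is simply connected, we can choose
real values such that
\begin{equation}\label{eqphi}
\varphi(z_l)-\varphi(z_r)=2(\tilde\beta-\beta)
\end{equation}
on all edges. We recall the Euclidean maximum principle, compare~\cite{He,Bu08}.

\begin{lemma}[Maximum principle]\label{lemMax}
Inside a simple cycle of $\Gamma$, the function $u$ lies between its extreme values
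on the cycle. Inside a circle contained in the interior of $S$, the function
$\varphi$ lies between its extreme values on the black vertices whose cells meet the
circle.
\end{lemma}
\begin{proof}
Take $M=\mathrm{id}$. By~\eqref{eqh}, $u$ is monotone on edges, and at an interior
white vertex its increments to the neighbors all vanish or take both signs. If we go
counterclockwise around the cell of an interior black vertex $z$, the increments of
$u$ add up to $0$. By \eqref{eqh} and~\eqref{eqphi} they have the signs of the
differences $\varphi(z)-\varphi(z')$ across the edges. So these differences also all
vanish or take both signs. Both claims follow.
\end{proof}

The next lemma is a variant of the hyperbolic maximum principles in~\cite{He,Bu16}.
On $\Gamma$ it has a short proof.

\begin{lemma}[Schwarz lemma]\label{lemSchwarz}
Let $\overline{\B(p,R)}$ lie in the interior of $S$. Suppose that there is an open
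strip of width $b$ which contains the closure of $\widetilde B(x)$ whenever
$B(x)\subset\B(p,R)$. Then $u(x)\le3b/R$ whenever $B(x)\subset\B(p,R/2)$.
\end{lemma}
\begin{proof}
Let $P$ be an open half-plane which contains the strip and shares a boundary line
with it. On the compact closure of $\Gamma_0=\{x:\overline{B(x)}\subset\B(p,R)\}$
define $y\ge0$ and $\tilde y>0$ by the inversive distances
\[
\cosh y=\frac{R^2+r^2-|c-p|^2}{2Rr},\qquad
\cosh\tilde y=\frac{\operatorname{dist}(\tilde c,\partial P)}{\tilde r}.
\]
We claim that $y\le\tilde y$. This gives $3R/(8r)\le b/\tilde r$ if $|c-p|\le R/2$,
as required.

Along an edge with black vertex $z$, both $1/r$ and $(c-z)/r$ solve $A''+A=0$, and
similarly in $\tC$. Hence $\cosh y$ and $\cosh\tilde y$ solve this equation too, so
on $\Gamma_0$ both $y$ and $\tilde y$ satisfy
\begin{equation}\label{eqODE}
y''=-(1+y'^2)\coth y.
\end{equation}
On the frontier of $\Gamma_0$ we have $y=0$. So if the claim fails, $y-\tilde y$ has
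a positive maximum at some $x\in\Gamma_0$. Choose M\"obius transformations $M$ and
$N$ which map $\B(p,R)$ and $P$ to the unit disc, and $B(x)$ and $\widetilde B(x)$
to discs centered at $0$. Inversive distances are invariant, so
$y=-\log r_M+O(|c_M|^2)$ near $x$. Thus $y'=\cot\beta_M$ in each direction at $x$,
and likewise $\tilde y'=\cot\tilde\beta_N$. Maximality gives
$\beta_M\ge\tilde\beta_N$ in all directions. Both sides add up to $\pi$, so
$y'=\tilde y'$ in all directions. Now \eqref{eqODE} and $y>\tilde y$ give
$(y-\tilde y)''>0$, a contradiction.
\end{proof}

\begin{definition}
Let $\sigma$ be an interior white vertex, or a closed edge of $\Gamma$ joining two
interior white vertices. A M\"obius transformation $M$ has a \emph{saddle} at
$\sigma$ if $M(B(x))=\widetilde B(x)$ for all $x\in\sigma$, and the directions
leaving $\sigma$ split, in their cyclic order, into four consecutive groups on which
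the sums of $j$ are $A,-A,A',-A'$ with $AA'>0$.
\end{definition}

We say that $M$ \emph{fits} $v$ if $M(z)=\tilde z$ for all black neighbors $z$ of
$v$. If $M$ is osculating at $v$, then $M(B(v))=\widetilde B(v)$, because the cyclic
orders of the neighbors agree. If in addition $M(z)=\tilde z$ for both black
vertices of an edge $e$ at $v$, then $M(B(x))=\widetilde B(x)$ for all $x\in e$,
because $M$ preserves angles.

\begin{lemma}[Existence of saddles]\label{lemSaddle}
Let $M$ be osculating at $v$. If $M$ does not fit $v$, let $\sigma=v$. If $M$ fits
$v$ but not an adjacent interior white vertex $w$, let $\sigma=[v,w]$. In both cases
there are M\"obius transformations arbitrarily close to $M$ with a saddle
at~$\sigma$.
\end{lemma}
\begin{proof}
There are black vertices $z,a,z',b$, in this cyclic order around $\sigma$, such that
$M$ takes $z,a,z'$ to their counterparts and $M(b)\ne\tilde b$. In the second case
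we take for $z,z'$ the black vertices of $[v,w]$, for $a$ a neighbor of $v$ and for
$b$ a neighbor of $w$. For $s>0$ define $M_s$ by
\[
\frac{M_s-\tilde z}{M_s-\tilde z'}=s\,\frac{M-\tilde z}{M-\tilde z'}.
\]
Then $M_s(B(x))=\widetilde B(x)$ for $x\in\sigma$. As $s$ increases, $M_s(a)$ and
$M_s(b)$ move monotonically from $\tilde z$ to $\tilde z'$ along the circular arcs
through $\tilde a$ and $\tilde b$. We have $M_1(a)=\tilde a$, and
$M_{s_0}(b)=\tilde b$ for some $s_0\ne1$. For $s$ strictly between $1$ and $s_0$,
one of the points $M_s(a),M_s(b)$ is displaced from its counterpart towards
$\tilde z'$, and the other towards $\tilde z$. So the angular measures of the four
arcs between $\tilde z,M_s(a),\tilde z',M_s(b)$ exceed those between
$\tilde z,\tilde a,\tilde z',\tilde b$ by amounts $2A,-2A,2A',-2A'$ with $AA'>0$.
These amounts are the sums of $2j$ over the four groups.
\end{proof}

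\begin{lemma}[Saddles separate]\label{lemSep}
Let $M_0$ have a saddle at $\sigma$. There are directions $\xi_1,\xi_3$ leaving
$\sigma$ such that the following holds for all $M$ in a neighborhood of $M_0$, where
$p$ is the pole of $M$. We have $j(\xi_1),j(\xi_3)>0$, and two ascending paths
starting with $\xi_1$ and $\xi_3$ cannot end in the same path component of $T(p)$.
\end{lemma}
\begin{proof}
Choose directions $\xi_1,\dots,\xi_4$ in cyclic order on which the flow of $M_0$ has
the signs $+,-,+,-$. Choose short initial segments in these directions which are
disjoint outside $\sigma$, with endpoints $y_1,\dots,y_4$. For $M_0$ we have $h=0$
on $\sigma$. So for $M$ near $M_0$ the signs persist and
\[
h(y_2),\,h(y_4)<\min_\sigma h\le\max_\sigma h<h(y_1),\,h(y_3).
\]
Let $\gamma_1,\gamma_3$ be ascending paths and $\gamma_2,\gamma_4$ maximal
descending paths which start with the respective directions. By these inequalities
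none of them returns to $\sigma$, and outside $\sigma$ the paths $\gamma_2,\gamma_4$
avoid $\gamma_1\cup\gamma_3\cup T(p)$.

Suppose that the ends of $\gamma_1$ and $\gamma_3$ are joined in $T(p)$. Contract
$\sigma$ to a point. Then $\gamma_1\cup\gamma_3\cup T(p)$ contains a simple cycle
which leaves $\sigma$ along $\xi_1$ and returns along $\xi_3$. By the cyclic order,
one of $\gamma_2,\gamma_4$ is trapped inside this cycle. But the inside contains
only finitely many vertices and no boundary vertex, so this contradicts maximality.
\end{proof}

\section{Rigidity of circle patterns in the plane}\label{secRig}

In this section we prove Theorem~\ref{thmRig} and work under its assumptions. We
will show that no M\"obius transformation has a saddle.

\begin{lemma}\label{lemInner}
All points of $\Gamma$ are inner for $\cC$.
\end{lemma}
\begin{proof}
There are no boundary vertices and $S$ is open, so case~(a) is clear. In case~(b),
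K\"onig's lemma shows that a bounded subset of $\Gamma$ meets only finitely many
edges. Suppose that $B(x)\not\subset S$, and let $q\notin S$ be closest to $c(x)$.
On $[c(x),q)$ we have $\rho\ge r(x)-|q-c(x)|>0$, so the radial projection of this
segment has finite length. Thus the segment lies in finitely many kites, and
$q\in S$, a contradiction. Hence $B(x)\subset S$ for all $x$. Finally, every point
of $\partial B(x)$ is a black vertex or lies in some $B(y)$.
\end{proof}

For the next two statements fix a M\"obius transformation $M$ with pole
$p\in\C\setminus\overline Z$, and choose $d$ with $M(Z)\subset\B(0,d)$. By
Lemmas~\ref{lemT} and~\ref{lemInner}, no disc $M(B(x))$ meets $M(Z)$.

\begin{lemma}\label{lemLevel}
Let $\Lambda\ge2d$ be different from the values of $r_M$ at the vertices. Let
$\Xi_\Lambda$ be the set of directions at points with $r_M=\Lambda$ in which $r_M$
decreases.
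\begin{enumerate}[\upshape(1)]
\item $\int_{\{r_M\le\Lambda\}}r_M^2\le\pi(d+\Lambda)^2$.
\item $\sum_{\xi\in\Xi_\Lambda}\beta_M(\xi)\le2\pi^2d/\Lambda$.
\item Every infinite simple edge path in $\Gamma\setminus T(p)$ on which $r_M$ is
unbounded uses a direction in $\Xi_\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Consider the segments $(M(z),c_M(x))$ with $c(x)\in W(z)$ and
$r_M(x)\le\Lambda$. On such a segment $M(z)$ is the unique nearest point of $M(Z)$.
For fixed $z$ its direction differs from that of $c(x)-z$ by the constant
$\arg M'(z)$. So the segments are disjoint, and the area they sweep out is the given
integral. They lie in $\B(0,d+\Lambda)$.

(2) Let $x_k$ be the points with $r_M=\Lambda$. The centers $c_k=c_M(x_k)$ are
distinct. Consider the isosceles triangle with apex $c_k$ whose base, of length
$H_k<2d$, joins the images of the two black vertices of the edge containing $x_k$.
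Each of its corners is at least as close to $c_k$ as to any other $c_l$. Hence these
triangles have disjoint interiors. Their heights exceed $d$. The part of the $k$th
triangle within distance $d$ of its base has area at least $H_kd/2$ and lies in
$\B(0,2d)$. So $\sum H_k\le8\pi d$. In the decreasing direction at $x_k$ we have
$\beta_M<\pi/2$, and therefore $\beta_M\le\frac\pi2\sin\beta_M=\pi H_k/(4\Lambda)$.

(3) Otherwise $r_M>\Lambda$ on a tail of the path, and there
$\sin\beta_M\le d/r_M<1/2$. As $\beta_M$ only jumps downwards, it cannot pass from
$(0,\pi/6)$ to $(5\pi/6,\pi)$. Since $r_M$ is unbounded, $\beta_M>5\pi/6$ on the
whole tail. It follows that the chord length $2r_M\sin\beta_M$ is non-decreasing
along the tail. In case~(a) this is impossible: the black vertices of the successive
edges tend to $\infty$, so their images tend to $M(\infty)\in\C$ and the chord
length tends to $0$. In case~(b) we use $(\log r_M)'=-\cot\beta_M\ge r_M/(2d)$. It
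gives $(1/r_M)'\le-1/(2d)$, so the tail has finite length, contrary to~(b).
\end{proof}

The next statement is the main step. Its smooth model is the construction of paths
of finite length in conformal metrics, which goes back to Huber~\cite{Hu}. We use
the standard random path associated with a flow, see~\cite[Chapter~3]{LP}.

\begin{proposition}\label{propReach}
Let $\xi$ be a direction at a vertex $v_0\notin T(p)$ with $m=j(\xi)>0$. Then some
ascending path starting with $\xi$ ends in $T(p)$.
\end{proposition}
\begin{proof}
Suppose not. Start with $\xi$, and at each later vertex choose one of the directions
with $j>0$, with probability proportional to $j$. This defines a random infinite
ascending path $\gamma$ in $\Gamma\setminus T(p)$. Orient each edge $e$ which can
occur in the ascending direction, and let $\nu(e)$ be $m$ times the probability that
$\gamma$ uses $e$. On the other edges put $\nu=0$. On the edges which can occur we
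have
\begin{equation}\label{eqnu}
\nu\le j<\beta_M .
\end{equation}
Indeed, the first inequality holds for the initial $n$ steps of $\gamma$ by
induction on $n$, because inflow equals outflow at each vertex and $\gamma$ does not
return to $v_0$.

By \eqref{eqnu} and Lemma~\ref{lemLevel}\,(2), the probability that $\gamma$ uses a
direction in $\Xi_\Lambda$ is at most $2\pi^2d/(m\Lambda)$. As $\Lambda$ can be
arbitrarily large, Lemma~\ref{lemLevel}\,(3) shows that $r_M$ is almost surely
bounded on $\gamma$.

We now estimate the length of $\tilde c(\gamma)$. Put $s=\sin\tilde\beta$, so that
$|\tilde c'|=r_Me^{-h}/s$. By \eqref{eqh} and~\eqref{eqnu},
\[
h'=\int_0^j\frac{dt}{\sin^2(\tilde\beta+t)}\ge\int_0^\nu\frac{dt}{(s+t)^2}
=\frac\nu{s(s+\nu)}.
\]
If $\nu\ge s$, then $1/s\le2h'$, so $\nu|\tilde c'|\le2\nu r_Me^{-h}h'$. If $\nu<s$,
then $\nu/s^2\le2h'$, so
\[
\nu|\tilde c'|\le\frac{r_M^2}2+\frac{\nu^2e^{-2h}}{2s^2}
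\le\frac{r_M^2}2+\nu e^{-2h}h'.
\]
Integrate over $\{r_M\le\Lambda\}$. Since $h$ increases along $\gamma$,
Lemma~\ref{lemLevel}\,(1) gives
\[
m\,\mathbb E\int_{\gamma\cap\{r_M\le\Lambda\}}|\tilde c'|
\le\frac\pi2(d+\Lambda)^2
+m\int_{h(v_0)}^\infty\bigl(e^{-2t}+2\Lambda e^{-t}\bigr)\,dt<\infty .
\]
This holds for a sequence $\Lambda\to\infty$, and $r_M$ is almost surely bounded on
$\gamma$. Thus $\tilde c(\gamma)$ almost surely has finite length. It passes through
infinitely many vertices, which is impossible as $\tC$ fills the plane.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmRig}]
Suppose that some $M_0$ has a saddle. The points of $Z$ are isolated, so
$\overline Z$ is nowhere dense. Hence Lemma~\ref{lemSep} applies to some $M$ with
pole $p\in\C\setminus\overline Z$. By Proposition~\ref{propReach} there are
ascending paths starting with $\xi_1$ and $\xi_3$ which end in $T(p)$. But $T(p)$ is
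path connected by Lemmas~\ref{lemT} and~\ref{lemInner}, a contradiction.

So there are no saddles. By Lemma~\ref{lemSaddle}, a transformation $M$ which is
osculating at one vertex fits all vertices. Then $M(B(x))=\widetilde B(x)$ for all
$x\in\Gamma$. The closures of the discs $\widetilde B(x)$ cover $\C$, and none of
them contains $M(\infty)$. Therefore $M$ is a similarity.
\end{proof}

\section{Compactness of discrete conformal maps}\label{secEst}

The aim of this section is to obtain a limit homeomorphism in
Theorem~\ref{thmConv}. We begin with a length--area estimate of the kind used for
orthodiagonal maps in~\cite{GJN}. We truncate the radii, because the circles of
$\tC_n$ are not assumed to be small.

\begin{lemma}\label{lemCycle}
Let $\overline{\B(p,2t)}$ lie in the interior of $S$, let $\rho(p)<t/3$, and put
$\hat r=\min\{r,t\}$. There is a simple cycle $\gamma$ in $\Gamma$ such that each of
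its edges has a black vertex in $\B(p,2t)$, the curve $c(\gamma)$ encloses
$\B(p,t/3)$, and
\[
\int_\gamma(\hat r+|\hat r'|)\le72\pi t.
\]
\end{lemma}
\begin{proof}
For $\tau\in(t,2t)$ let $I_\tau$ be the union of the edges with exactly one black
vertex in $\B(p,\tau)$. Then $c(I_\tau)$ is the boundary of the union of the cells
$W(z)$ with $|z-p|<\tau$. If a cell $W(z)$ contains a point $q\in\B(p,t/3)$, then
$|z-p|\le\rho(p)+2|q-p|<t$. So $\B(p,t/3)$ lies in a bounded face of the finite
plane graph $c(I_\tau)$, and it is enclosed by a simple cycle of this graph.

An edge $e$ belongs to $I_\tau$ for a set of $\tau$ of measure at most
$\min\{H_e,t\}$. By Lemma~\ref{lemBasic} we have
$\min\{H_e,t\}(\hat r+|\hat r'|)\le4\hat r^2$ on $e$. If $z\in\B(p,2t)$ is a black
vertex of $e$, then $\int_e\hat r^2$ is twice the area of the part of its half-kite
at $z$ which lies in $\B(z,t)\subset\B(p,3t)$. Therefore
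\[
\int_t^{2t}\Bigl(\int_{I_\tau}(\hat r+|\hat r'|)\Bigr)d\tau\le8\pi(3t)^2,
\]
and a suitable $\tau$ exists.
\end{proof}

From now on we write $f_n=f_n^\Diamond$. The next proposition is stated so that it
also applies to the inverse maps.

\begin{proposition}\label{propComp}
Let $(\cC_n,\tC_n)$ be pairs of finite circle patterns with equal combinatorics and
labels. Assume that the $S_n$ exhaust a bounded domain $D$, that the
$\widetilde S_n$ are uniformly bounded, and that $\max r_n\to0$ or
$\max\tilde r_n\to0$.
\begin{enumerate}[\upshape(1)]
\item For compact $K\subset D$ and large $n$, the functions $u_n$ are uniformly
bounded on the edges with a black vertex in $K$.
\item A subsequence of $(f_n)$ converges locally uniformly to a locally Lipschitz
map $f$, and $\|Df\|^2\le C\det Df$ almost everywhere, with an absolute
constant~$C$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $0<R<\operatorname{dist}(K,\partial D)$, and let $x$ lie on an edge with
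black vertex $z\in K$. All discs $\widetilde B_n$ lie in a fixed bounded set. This
bounds $u_n(x)$ if $r_n(x)>R/4$. Otherwise $B_n(x)\subset\B(z,R/2)$, and
Lemma~\ref{lemSchwarz} applies.

(2) Fix a closed disc $K\subset D$, and let $\eps_n$ be the maximum of $\tilde r_n$
on the edges of all cells of $\cC_n$ which meet $K$. Then $\eps_n\to0$, either by
assumption or by~(1) for a slightly larger disc. If $q$ and $c_n(x)$ lie in one of
these cells, then $|f_n(q)-\tilde c_n(x)|\le2\eps_n$. After passing to a
subsequence, the functions $\rho_n$ converge locally uniformly on $D$ to a function
$\rho$. Let $p$ be an interior point of $K$ and let $\B(p,8t)\subset K$.

Suppose that $\rho(p)>0$ and $t<\rho(p)/3$. For large $n$ the radial projection of a
radius of $\B(p,t)$ has length at most $1$. Lemma~\ref{lemArc} for $\tC_n$ gives
\begin{equation}\label{eqflat}
\diam f_n(\B(p,t))\le24\eps_n\to0.
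\end{equation}

Suppose that $\rho(p)=0$, and put
\[
U(t)=\limsup_{n\to\infty}\,\sup\{u_n(x):B_n(x)\subset\B(p,4t)\}.
\]
By~(1), $U(t)$ has a bound which depends only on $K$. Let $\gamma$ be the cycle given
by Lemma~\ref{lemCycle} for $\cC_n$. At points of $\gamma$ with $r_n\le t$ we have
$B_n\subset\B(p,4t)$, and at the other points $\tilde r_n\le\eps_n=o(t)$. So
$\tilde r_n\le(U(t)+o(1))\hat r_n$ on $\gamma$. Cut $\gamma$ into arcs of length $1$
and one shorter arc. On an arc of length $1$ the maximum of $\hat r_n$ is at most
$\int(\hat r_n+|\hat r_n'|)$, and on the shorter arc it is at most $t$. We apply
Lemma~\ref{lemArc} to each arc. As $\tilde c_n(\gamma)$ encloses $f_n(\B(p,t/3))$,
we obtain
\begin{equation}\label{eqdiam}
\limsup_{n\to\infty}\diam f_n(\B(p,t/3))\le C_0U(t)\,t,\qquad C_0=8(72\pi+1).
\end{equation}

By \eqref{eqflat}, \eqref{eqdiam} and the Arzel\`a--Ascoli theorem, a subsequence
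converges locally uniformly on $D$. We pass to it, also in the definition of $U$.
The limit $f$ has a locally bounded pointwise Lipschitz constant, so it is locally
Lipschitz.

Let $f$ be differentiable at $p$, with singular values $s_1\ge s_2$. If $\rho(p)>0$,
both vanish by~\eqref{eqflat}. Otherwise note that $f(\B(p,8t))$ lies in a strip of
width $16s_2t+o(t)$ as $t\to0$. The discs $\widetilde B_n(x)$ with
$B_n(x)\subset\B(p,8t)$ lie within $3\eps_n$ of $f_n(\B(p,8t))$. So
Lemma~\ref{lemSchwarz} gives $U(t)\le6s_2+o(1)$, and \eqref{eqdiam} gives
$s_1\le9C_0s_2$. Finally $\det Df(p)\ge0$. Otherwise, for large $n$, the orientation
preserving homeomorphism $f_n$ would map a small circle about $p$ to a curve with
winding number $-1$ about $f(p)$.
\end{proof}

A map as in~(2) is quasiregular. By the Sto\"ilow
factorization~\cite[Section~5.5]{AIM}, it is an orientation preserving homeomorphism
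followed by a holomorphic function.

\begin{corollary}\label{corHomeo}
Under the assumptions of Theorem~\ref{thmConv}, a subsequence of $(f_n)$ converges
locally uniformly to a homeomorphism $f:D\to\widetilde D$. Along it, for compact
$K\subset D$ and large $n$, both $u_n$ and $1/u_n$ are uniformly bounded on
$c_n^{-1}(K)$.
\end{corollary}
\begin{proof}
By Proposition~\ref{propComp} we may assume that $f_n\to f$ on $D$ and
$f_n^{-1}\to g$ on $\widetilde D$, with quasiregular limits. As
$f(p_0)\in\widetilde D$, we have $g\circ f=\mathrm{id}$ near $p_0$, so neither map is
constant. By the factorization, $f$ maps a small circle about any $p\in D$ to a curve
with positive winding number about $f(p)$. The same then holds for $f_n$ with $n$
large, so $f(p)\in\widetilde S_n\subset\widetilde D$. Likewise
$g(\widetilde D)\subset D$. Hence $f$ and $g$ are inverse to each other. The bounds
follow from Proposition~\ref{propComp}\,(1), applied in both directions.
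\end{proof}

\section{Convergence of the maps and their derivatives}\label{secConv}

We now complete the proof of Theorem~\ref{thmConv}. We work along the subsequence of
Corollary~\ref{corHomeo}.

\begin{lemma}\label{lemOsc}
Let $c_n(v_n)\to p\in D$ and let $M_n$ be osculating at $v_n$. Every subsequence of
$(M_n)$ has a further subsequence which converges to a M\"obius transformation $M$
with $M(p)=f(p)$, such that one of the following holds.
\begin{enumerate}[\upshape(i)]
\item The set $\{M=f\}$ accumulates at $p$.
\item $M$ is also the limit of transformations $M_n^*$ which have saddles at vertices
or edges $\sigma_n$ with $c_n(\sigma_n)\to p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X_n$ be the set of vertices which can be reached from $v_n$ through interior
white vertices all of which $M_n$ fits. It is empty if $M_n$ does not fit $v_n$.

Suppose that $\diam c_n(X_n)$ stays away from $0$ along a subsequence. Then for each
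small $t>0$ there are black vertices $z_n$ with $|z_n-p|\to t$ and
$M_n(z_n)=f_n(z_n)$. We use three values of $t$ and the injectivity of $f$ to see
that a subsequence of $(M_n)$ converges to a M\"obius transformation $M$. It agrees
with $f$ at some point of each small circle about $p$. This gives~(i).

Otherwise Lemma~\ref{lemSaddle} provides $M_n^*$ with saddles at $\sigma_n$, where
$c_n(\sigma_n)\to p$ and the uniform spherical distance between $M_n^*$ and $M_n$
tends to $0$. Let $p_n$ be the pole of $M_n^*$. Suppose that $p_n\to p$ along a
subsequence, and write $M_n^*(\zeta)=b_n+a_n/(\zeta-p_n)$. Evaluating~\eqref{eqrM} on
$\sigma_n$ gives
\[
|a_n|=u_n\cdot(|c_n-p_n|^2-r_n^2)\to0.
\]
Fix $R<\operatorname{dist}(p,\partial D)$. As $u_n$ is bounded below, for large $n$
the function $h$ of $M_n^*$ is negative where $|c_n-p|=R$. It vanishes on $\sigma_n$.
So maximal ascending paths from $\sigma_n$ stay in $\B(p,R)$, and they must end in
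$T(p_n)$. Since $\delta_n\to0$, all points of $T(p_n)$ are inner, so $T(p_n)$ is path
connected by Lemma~\ref{lemT}. This contradicts Lemma~\ref{lemSep}.

Thus the poles stay away from $p$. For $x\in\sigma_n$ the map $M_n^*$ takes $B_n(x)$
to $\widetilde B_n(x)$. Hence $|(M_n^*)'(p)|/u_n(x)\to1$ and $M_n^*(p)\to f(p)$. By
Corollary~\ref{corHomeo}, along a subsequence $(M_n^*)'(p)$ converges to a non-zero
number, and the poles converge to a point other than $p$. This gives~(ii).
\end{proof}

\begin{lemma}\label{lemC1}
The map $f$ is holomorphic. If $c_n(v_n)\to p\in D$ and $z_n$ is a black neighbor of
$v_n$, then $u_n(v_n)e^{i\varphi_n(z_n)}\to f'(p)$. If $M_n$ is osculating at $v_n$,
then $M_n'(p)\to f'(p)$.
\end{lemma}
\begin{proof}
We work in a compact subset of $D$, on which the constants $C$ may depend, and take
$n$ large. Lemma~\ref{lemOsc} implies, by contradiction, that every $M$ which is
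osculating at a vertex $v$ in this set satisfies $1/C\le|M'|\le C$ and $|M''|\le C$
on $\B(c_n(v),1/C)$. If $z$ is a neighbor of $v$ with $M(z)=\tilde z$, then
$\arg M'(z)=\varphi_n(z)$ modulo $2\pi$, so
\begin{equation}\label{eqMprime}
M'(z)=u_n(v)e^{i\varphi_n(z)}+O(\delta_n).
\end{equation}
For an edge $e=[v,w]$ with black vertices $z,z'$ choose such an $M$ with
$M(z)=\tilde z$ and $M(z')=\tilde z'$. By~\eqref{eqrM}, on $e$ the function $1/u_n$
is an affine function of $c_n$ whose gradient has norm $|M''(z)|/|M'(z)|^2$. Together
with \eqref{eqarg}, \eqref{eqphi} and~\eqref{eqMprime} this gives
\begin{gather}
|u_n(v)-u_n(w)|\le CL_e,\qquad|\varphi_n(z)-\varphi_n(z')|\le CH_e,\label{eqLip}\\
\tilde z'-\tilde z=\bigl(u_n(v)e^{i\varphi_n(z)}+O(\delta_n)\bigr)(z'-z).
\label{eqjump}
\end{gather}

Fix $p$ and a small $t$. For large $n$ we have $\hat r_n=r_n$, so the cycle of
Lemma~\ref{lemCycle} has Euclidean length at most $72\pi t$. Next, $c_n(e)$ meets the
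circle $\partial\B(p,\tau)$ for a set of $\tau$ of measure at most $L_e$, and
$H_eL_e$ is twice the area of the kite. So for some $\tau\in(t,2t)$ the sum of $H_e$
over the edges meeting this circle is at most $18\pi t$. By \eqref{eqLip} and
Lemma~\ref{lemMax}, both $u_n$ and $\varphi_n$ oscillate by at most $Ct$ in
$\B(p,t/3)$. Hence every subsequence has a further subsequence along which
$u_ne^{i\varphi_n}$ converges locally uniformly to a continuous function $\Psi$.

Let $P_n$ and $\widetilde P_n$ be the step functions with the values $z$ and
$\tilde z$ on $W(z)$. They converge locally uniformly to $\mathrm{id}$ and $f$. Their
distributional derivatives are measures on the segments $c_n(e)$, given by the jumps
$z'-z$ and $\tilde z'-\tilde z$. The total variation of $DP_n$ is locally bounded,
because the edge $e$ contributes $H_eL_e$. So \eqref{eqjump} gives
$Df=\Psi\,D(\mathrm{id})$ in the limit. Thus $f$ is holomorphic and $\Psi=f'$,
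independently of the subsequence. The last claim follows from~\eqref{eqMprime}.
\end{proof}

For the second derivative we apply the argument principle to the rectangles
associated with a flow and a potential, as in~\cite{BSST}.

\begin{lemma}\label{lemC2}
The limit $M$ in Lemma~\ref{lemOsc} satisfies $M''(p)=f''(p)$.
\end{lemma}
\begin{proof}
In case~(i) we have $M=f$, as $f$ is holomorphic. Consider case~(ii). By
Lemma~\ref{lemC1} we can define $F=\log(M'/f')$ near $p$ with $F(p)=0$. Suppose that
$F'(p)\ne0$, and choose a closed disc $\Delta$ about $p$ in a neighborhood of which
$F$ is holomorphic and injective.

Let $h$ and $j$ belong to $M_n^*$. For black vertices near $\Delta$ put
$\psi(z)=\arg(M_n^*)'(z)-\varphi_n(z)$, with a continuous branch of the argument. By
\eqref{eqarg} and~\eqref{eqphi},
\begin{equation}\label{eqpsi}
\psi(z_l)-\psi(z_r)=2j.
\end{equation}
By Lemma~\ref{lemC1} and~\eqref{eqLip}, the branch can be chosen so that
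$h(v)+i\psi(z)-F(z)\to0$, uniformly for neighbors $v,z$ near $\Delta$.

In each kite join the midpoints of consecutive sides by non-crossing arcs. This gives
a cell decomposition with one face inside each kite and one face around each vertex.
Send the midpoint of the side $[c_n(v),z]$ to $h(v)+i\psi(z)$, send the arcs to
straight segments, and extend continuously to each face with values in the convex
hull of the values at its corners. The resulting maps $F_n$ converge to $F$ uniformly
near $\Delta$. Faces around vertices are mapped into vertical or horizontal lines.
The face in the kite of $e=[v,w]$ is mapped into the rectangle $Q_e$ with real parts
between $h(v)$ and $h(w)$ and imaginary parts between $\psi(z_r)$ and $\psi(z_l)$. By
\eqref{eqh} and~\eqref{eqpsi}, either $Q_e$ is a point or the boundary of the face
runs once counterclockwise around it. For large $n$ and all $\zeta$ in a fixed
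neighborhood of $0$, the curve $F_n(\partial\Delta)$ has winding number $1$ about
$\zeta$, and the images of the faces meeting $\partial\Delta$ avoid $\zeta$. So if
$\zeta$ lies on none of the above lines, it belongs to $Q_e$ for exactly one kite
in~$\Delta$.

Now go counterclockwise around $\sigma_n$. By~\eqref{eqpsi}, $\psi$ successively
takes values $\psi_0$, $\psi_0+2A$, $\psi_0$, $\psi_0+2A'$ with $AA'>0$. So there is
a level $y$ arbitrarily close to $\psi_0$, not a value of $\psi$, which is crossed
upwards at two different edges leaving $\sigma_n$. On both edges $j>0$, so $h$
increases from $0$. Both rectangles therefore contain $\eta+iy$ for all small
$\eta>0$. As $\psi_0\to0$ for $n\to\infty$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmConv}]
By Corollary~\ref{corHomeo} and Lemma~\ref{lemC1}, $f$ is a conformal homeomorphism
onto $\widetilde D$, and the first two limits hold. By Lemmas~\ref{lemOsc}
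and~\ref{lemC2}, every subsequence of $(M_n''(p))$ has a further subsequence which
tends to $f''(p)$.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{propEx}}\label{secEx}

The example imitates the exponential map from a strip to a sector. Each side of the
strip is replaced by a chain of circles whose labels have a finite sum.

We construct two configurations which are symmetric about both coordinate axes. The
black vertices are $\pm z_n,\pm\bar z_n$ for $n\ge0$, where $z_n=x_n+iy_n$ with
$0<x_0<x_1<\dots$ and $y_n>0$. Let $E_n$ be the circle through
$z_n,z_{n+1},\bar z_n,\bar z_{n+1}$, and let $N_n$ be the circle through
$z_n,z_{n+1},-\bar z_n,-\bar z_{n+1}$. Let $E_{-1}$ be the circle through
$\pm z_0,\pm\bar z_0$, and put $N_{-1}=N_0$. We use these circles and their mirror
images. The disc of $E_n$ is its inside, and the disc of $N_n$ is the side which lies
immediately above $z_n$. Around $z_n$ the circles will occur in the order
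$E_{n-1},E_n,N_n,N_{n-1}$. Denote the label between $N_{n-1}$ and $N_n$ by $\eps_n$,
with $\eps_0=0$, and the label between $E_n$ and $N_n$ by $\pi-\tau_n$. The label
between $E_{n-1}$ and $E_n$ is then $\tau_{n-1}+\tau_n-\eps_n$.

Suppose that all discs of such a configuration, or of a M\"obius image of it, are
bounded and contain no black vertex. Then the centers of the circles through a black
vertex $z$ span a polygon which surrounds $z$, lies in the Voronoi cell of $z$, and
has its sides on bisectors. So it is this Voronoi cell. Hence the kites do not
overlap, and we have an embedded circle pattern.

\medskip\noindent\emph{The first pattern.}
Let $x_n=n+\frac12$ and $y_0=1$. Let $N_n$ be the circle of radius $4^nR$ centered on
the imaginary axis whose lower half contains $z_n$, and choose $z_{n+1}$ on this
lower half. Then $\eps_n>0$ for $n\ge1$. As $R\to\infty$, we have $y_n\to1$ and
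$\tau_n\to\arctan\frac12$, uniformly in $n$, and $\sum\eps_n\to0$. So for large $R$
the discs of the $E_n$ contain no black vertex, and $\frac13<\sin\tau_n<\frac12$.
Regard the lower halves of the $N_n$ as graphs. For $n\ge1$,
\begin{equation}\label{eqnest}
N_n\text{ lies above }N_{n-1}\text{ for }|x|<x_n\text{ and below it for }|x|>x_n .
\end{equation}
Hence the discs of the $N_n$ contain no black vertex either. The set of black
vertices is closed and discrete, so its Voronoi cells cover $\C$ and the pattern
fills the plane.

\medskip\noindent\emph{The second pattern.}
We keep $\eps_n$ and $\tau_n$ and construct new points and circles. Consider a circle
centered on the imaginary axis whose upper half passes through $x+iy$, $x>0$, with
slope $-\tan\theta$, where $0<\theta<\pi/2$. The depth of its center below the real
axis, divided by its radius, is
\begin{equation}\label{eqk}
k=\cos\theta-\frac yx\sin\theta .
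\end{equation}
If $0<k<1$, its part in the hyperbolic upper half-plane is a hypercycle of curvature
$k$. A geodesic which leaves it on the upper side at an acute angle $\tau$ with
$\sin\tau<k$ meets it again after the distance $\ell$ given by
$k\tanh(\ell/2)=\sin\tau$.

Let $\eta>0$ be small and let $z_0=ie^{-i(\tau_{-1}+\eta)}$, so that $y_0/x_0<3$. Let
$N_0$ be the circle with $\theta=\eta$ at $z_0$. It makes the angle $\tau_{-1}$ with
the unit circle $E_{-1}$. Given $z_n$ and $N_n$, let $E_n$ be the geodesic which
leaves $N_n$ at $z_n$, to the right and on the upper side, at the angle $\tau_n$. Let
$z_{n+1}$ be the second intersection point. Obtain $N_{n+1}$ from $N_n$ by increasing
$\theta$ at $z_{n+1}$ by $\eps_{n+1}$. As long as this is possible, $x_n$ increases
and $y_n$ decreases. So by~\eqref{eqk} the curvatures satisfy
\[
1>k_n\ge1-4\eta-4\sum_m\eps_m>\tfrac12>\sin\tau_n
\]
if $\eta$ is small and $R$ is large. The construction therefore never stops, and it
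produces the same labels as before.

The discs of the $N_n$ are now their outsides. Their upper halves
satisfy~\eqref{eqnest} and their centers lie below the real axis, so these discs
contain no black vertex. In particular $(z_n)$ is bounded, and by monotonicity it
converges. The hyperbolic distances between consecutive points are bounded below, so
the limit is a real number $x_\infty>0$. The broken geodesic through
$\dots,-\bar z_1,-\bar z_0,z_0,z_1,\dots$ is a graph over $(-x_\infty,x_\infty)$,
properly embedded in the half-plane. At $z_n$ and $-\bar z_n$ it turns left by
$\tau_{n-1}+\tau_n-\eps_n\in(0,\pi)$. So it bounds a hyperbolically convex region,
and the discs of the $E_n$ contain no black vertex.

As a limit of black vertices, $x_\infty$ lies in none of the open discs. It lies on
none of the circles either, since each point of a circle is a black vertex or lies in
a neighboring open disc. Thus $\zeta\mapsto1/(\zeta-x_\infty)$ takes all discs to
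bounded discs, and we obtain an embedded circle pattern with the combinatorics and
labels of the first one. Its black vertices accumulate at $-1/(2x_\infty)$, so it
does not fill the plane.\qed

\end{document}
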